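# Three-body width of $T_{cc}^+$ with $DD$ rescattering: closed form and potential-independent bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent three-body calculations of the $T_{cc}^+(3875)$ pole let the $DD\pi$ state propagate freely. Effective field theory adds $DD$ rescattering at first order, but meets an undetermined constant at the next order. We treat the $S$-wave $DD$ interaction to all orders and bound the short-distance contribution of the forces, working at leading order in the $D^*D\pi$ coupling. The $D^*$ self-energy and on-shell pion exchange give an elementary function of the binding energies, with exact recoil and isospin-split thresholds. Rescattering adds one integral over the $DD$ phase shift. For every attractive $DD^*$ force and repulsive $DD$ potential of rms radius at most $R$, we prove an explicit $O(R^2)$ bound on the remainder. For isoscalar couplings, $R=1$ fm and central lattice values of the scattering parameters, the pionic width lies between 47.3 and 52.6 keV.

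## I. Introduction

Hadrons just below an $S$-wave threshold offer a rare chance to make controlled statements about non-perturbative QCD. Most of their wave function lies outside the range of the forces, so their decays should follow from a few on-shell quantities. To test this expectation one needs to know how much the inner region can contribute.

The best example is $T_{cc}^+$. The LHCb Collaboration [1] places its pole, relative to the $D^{*+}D^0$ threshold, at

$$\delta m_{\rm pole}=-360\pm40^{+4}_{-0}\ \text{keV},\qquad \Gamma_{\rm pole}=48\pm2^{+0}_{-14}\ \text{keV}.$$

The width comes mainly from $D^*\to D\pi$, and three-body unitarity requires both the $D^*$ self-energy and one-pion exchange (OPE) [2]. With both included, Du *et al.* obtained $56\pm2$ keV [3]. Qiu, Gong and Zhao obtained $49.2^{+0.6}_{-0.4}$ keV in a meson-exchange model [4]. Chen *et al.* recently found 50–55 keV with dynamical pions [5]. Each result refers to a particular regulated potential, and none includes the force between the two $D$ mesons.

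That force has been studied in effective field theory. Yan and Pavón Valderrama wrote down the distorted-wave amplitude, expanded it to first order in the scattering length, and found a total width of $58^{+7}_{-6}$ keV at next-to-leading order (NLO) [6]. They noted that a contact operator ends the predictive power at the following order. Dai *et al.* scanned the NLO couplings and found a pionic width of 29–66 keV [7]. For $X(3872)$, the interference of the two decay paths goes back to Voloshin [8], and $D\bar D$ rescattering was resummed numerically in Ref. [9]. The single-channel pion-exchange diagrams were studied in Refs. [10,11].

In this work we replace the estimate of short-distance effects by an inequality valid for a whole class of potentials. We first obtain the long-distance part of the two-channel width analytically, for an arbitrary $DD$ phase shift. We then use the signs of the forces to bound the rest, to all orders in their strengths. The main result is Eq. (14).

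Section II sets up the amplitude and states the formulas and bounds. Section III evaluates them and compares with earlier calculations, and Sec. IV is a summary. The derivations are in the appendices.

## II. Framework

### A. Interactions

We use the two $S$-wave channels $D^{*+}D^0$ ($i=1$) and $D^{*0}D^+$ ($i=2$), with binding energies $B_1=0.36$ MeV and $B_2=1.77$ MeV. Thresholds take their physical values. The nonrelativistic kinetic terms use $M=1867$ MeV for $D$, $m=138$ MeV for $\pi$ and $M+m$ for $D^*$. Define

$$\mu=\frac{M(M+m)}{2M+m},\qquad \gamma_i=\sqrt{2\mu B_i},\qquad \xi=\frac{m}{M+m}=2\sin^2\phi ,$$

so that $\phi=0.1866$.

The reduced wave functions behave as $u_i\to C_ie^{-\gamma_ir}$. Phases are chosen so that an isoscalar coupling means $C_1=C_2>0$. We allow components other than $DD^*$, so $\int(u_1^2+u_2^2)\,dr\le1$.

The two $D$ mesons interact in the $S$ wave through an isospin-symmetric local potential $V_{DD}=U/M$, with $\int rU\,dr<\infty$. The scattering solution obeys $y_p''=(U-p^2)y_p$ and $y_p(0)=0$, and is normalized by

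$$y_p\to y_p^{\rm as}=\frac{\sin(pr+\delta)}{p},\qquad y_0\to r-a .$$

Repulsion thus corresponds to $a>0$. The bounds rest on two assumptions.

1. **Attraction in $DD^*$.** The force density $\sigma_i=\gamma_i^2u_i-u_i''$ is non-negative. The probability distribution $\sigma_i(r)\sinh(\gamma_ir)/(\gamma_iC_i)$ has $\langle r^2\rangle\le R^2$.
2. **Repulsion in $DD$.** We have $U\ge0$. Unless $U=0$, the probability distribution $rU(r)y_0(r)/a$ has $\langle r^2\rangle\le R^2$.

Here $R$ is an rms radius, so Yukawa tails are allowed, and no strength is assumed small. The sign condition on $\sigma_i$ holds for the ground state of any local isospin potentials with $V_{I=0}\le-|V_{I=1}|$. It also holds for an attractive isoscalar separable potential with a Gaussian form factor. Lattice QCD finds the isoscalar $DD^*$ potential attractive at all distances [12] and the $S$-wave $DD$ scattering length repulsive [13].

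### B. Three-body amplitude

At first order in the squared $D^*D\pi$ coupling, the pole width is the bound-state expectation value of the absorptive part of the Lippmann–Schwinger kernel. This is the golden rule with interacting $DD$ states. We denote the pionic width at this order by $\Gamma_\pi$.

Each open channel $c$ is reached along two paths, which start from the $DD^*$ channels $(i,j)$ listed in Table I. The available energy is $E_c$, and $K_c=\sqrt{2\mu E_c}$ is the largest spectator momentum. The coupling enters through

$$\bar\Gamma_+=\tfrac12\Gamma(D^{*+}\to D^0\pi^+)\Big(\frac{E_+}{E_++B_1}\Big)^{3/2},\qquad 
\bar\Gamma_0=\Gamma(D^{*+}\to D^+\pi^0)\Big(\frac{E_0}{E_0+B_1}\Big)^{3/2}.$$

The factor $\tfrac12$ accounts for the identical $D^0$ mesons. The partial widths are 56.5 and 25.6 keV [14], and isospin relates $D^{*0}\to D^0\pi^0$ to the latter.

**Table I.** Open channels.

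| $c$ | final state | $(i,j)$ | $E_c$ [MeV] | $K_c$ [fm$^{-1}$] | $\bar\Gamma_c$ [keV] |
|---|---|---|---|---|---|
| $+$ | $D^0D^0\pi^+$ | (1,1) | 5.49 | 0.5221 | 25.68 |
| $0$ | $D^0D^+\pi^0$ | (1,2) | 5.26 | 0.5111 | 23.18 |

We drop the index $c$ where no confusion arises. Write the $DD$ relative momentum as $\mathbf p=K\cos\phi\,\mathbf X$ and the pion momentum as $\mathbf k=2K\sin\phi\,\mathbf Y$. Energy conservation becomes $\mathbf X^2+\mathbf Y^2=1$. With $|\mathbf X|=\cos\theta$, the phase-space average has weight $(16/\pi)\sin^2\theta\cos^2\theta\,d\theta$ on $[0,\pi/2]$.

On the two paths, the spectator momentum and the $D\pi$ relative momentum are proportional to

$$\mathbf X_\pm=\mathbf X\cos\phi\mp\mathbf Y\sin\phi,\qquad \mathbf Y_\pm=\mathbf Y\cos\phi\pm\mathbf X\sin\phi .$$

For $U=0$ the amplitude and the width are

$$\mathbf M_c=\mathbf Y_+\,\psi_i(K|\mathbf X_+|)+\mathbf Y_-\,\psi_j(K|\mathbf X_-|),\qquad 
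\Gamma_\pi=\|\mathbf M\|^2\equiv\sum_c\frac{\bar\Gamma_cK_c^3}{8}\big\langle|\mathbf M_c|^2\big\rangle, \tag{1}$$

where $\psi_i(q)=\int rj_0(qr)u_i\,dr$. The squared terms equal the energy-dependent $D^*$ width averaged with $(2/\pi)q^2\psi_i^2\,dq$, which fixes the normalization. They are the cuts of the self-energy, and the cross term is the cut of the OPE.

For $U\ne0$ only the $DD$ $S$-wave part of $\mathbf M_c$ changes. Up to the Watson phase $e^{i\delta}$ [15], it is (Appendix A)

$$\frac{\mathbf Y}{\cos\phi}\,(S_i+S_j),\qquad S_i=\int_0^\infty u_i\,Ty_p\,dr, \tag{2}$$

$$Ty=\cos^2\!\phi\;j_0(\kappa r)\,y-\sin^2\!\phi\;\frac{j_1(\kappa r)}{\kappa r}\,(ry'-y),\qquad \kappa=k/2 . \tag{3}$$

### C. Long-distance part

Let $\mathbf M^{\rm as}$ be the amplitude with $u_i$ and $y_p$ replaced everywhere by their asymptotic forms, and let $\Gamma^{\rm as}=\|\mathbf M^{\rm as}\|^2$. It depends only on on-shell quantities. In each open channel put $\sinh\eta_i=\gamma_i/K$. Appendix A shows that, for any phase shift,

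$$\Gamma^{\rm as}=\Gamma^{(0)}+\sum_c\frac{2\bar\Gamma_c}{\pi\cos^3\phi}\int_0^{\pi/2}d\theta\,\cos\theta\;{\rm Im}\big[f(p)\,h_c(\theta)^2\big]. \tag{4}$$

Here $f=e^{i\delta}\sin\delta/p$ and $p=K\cos\phi\cos\theta$. The first term is elementary:

$$\Gamma^{(0)}=\sum_c\frac{\bar\Gamma_c}{2K_c}\left[C_i^2\frac{e^{-3\eta_i}}{\sinh\eta_i}+C_j^2\frac{e^{-3\eta_j}}{\sinh\eta_j}+2C_iC_jG_{ij}\right], \tag{5}$$

$$G_{ij}=\frac{1+\cosh2\eta_i+\cosh2\eta_j+\cos4\phi}{\sin4\phi\,\cos2\phi}\,\arctan\frac{\sin4\phi}{e^{2\eta_i+2\eta_j}-\cos4\phi}-\frac{e^{-2\eta_i}+e^{-2\eta_j}}{2\cos2\phi}. \tag{6}$$

The function in the second term is $h_c=C_ih(\eta_i,\theta)+C_jh(\eta_j,\theta)$, with

$$h(\eta,\theta)=\frac{\sinh^2\eta+\cos^2\phi+\sin^2\theta}{2\sin\phi\sin\theta}\,\Theta-\frac{\sinh\eta+i\cos\phi\cos\theta}{2},\qquad 
\Theta=\arctan\frac{\sin\phi\sin\theta}{\sinh\eta-i\cos\phi\cos\theta}. \tag{7}$$

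The self-energy terms in Eq. (5) have a simple reading. A decay mode with free width $\Gamma^*$ and energy release $Q$ contributes $(C_i^2/2\gamma_i)\,\Gamma^*\big(1-\sqrt{B_i/Q}\big)^3$.

To express Eq. (4) through the scattering length, define for $N\ge2$

$$b_N(\eta)=\frac{e^{-(N-1)\eta}}{N-1}+\frac{e^{-(N+1)\eta}}{N+1},\qquad 
s_N(\phi)=\frac{1}{2\sin\phi}\left[\frac{\sin(N-1)\phi}{N-1}+\frac{\sin(N+1)\phi}{N+1}\right],$$

$$c_N=s_N(\phi)\big[C_ib_N(\eta_i)+C_jb_N(\eta_j)\big],\qquad 
d_N=\frac{N-2}{2(N-1)}c_{N-1}-\frac{N+2}{2(N+1)}c_{N+1},$$

where the first term of $d_2$ is absent. We need two geometrically convergent sums:

$$\Gamma^{(1)}=\sum_c\frac{\bar\Gamma_c}{2\cos^3\phi}\sum_{N\ge2}(-1)^N(N-1)(N+2)\,c_Nc_{N+1}, \tag{8}$$

$$\Gamma^{(2)}=\sum_c\frac{\bar\Gamma_cK_c}{2\cos^2\phi}\sum_{N\ge2}(N^2-1)\,d_N^2 . \tag{9}$$

### D. Bound on the short-distance part

Suppose that assumptions 1 and 2 hold and that $\tfrac23K_+^2aR<1$. Put

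$$\bar R^2=R\max(R,3a),\qquad \zeta=\big(1-\tfrac23K_+^2aR\big)^{-1},$$

$$L=0.24\,\zeta\bar R^2,\qquad \epsilon=\zeta a\sqrt{a^2+K_+^2\bar R^4/9},\qquad 
\Omega=\sum_c\frac{\bar\Gamma_cK_c^3(C_i+C_j)^2}{16\cos^2\phi}. \tag{10}$$

In Appendix B we prove

$$\|\mathbf M-\mathbf M^{\rm as}\|\le L\sqrt\Omega, \tag{11}$$

$$\big|\Gamma^{\rm as}-\Gamma^{(0)}+a\Gamma^{(1)}\big|\le\epsilon\,\Gamma^{(2)}, \tag{12}$$

$$\sum_{i=1,2}C_i^2\big(1/\gamma_i-4R/3\big)\le2 . \tag{13}$$

The triangle inequality turns Eqs. (11) and (12) into

$$\boxed{\ \sqrt{\Gamma^{(0)}-a\Gamma^{(1)}-\epsilon\Gamma^{(2)}}-L\sqrt\Omega\ \le\ \sqrt{\Gamma_\pi}\ \le\ \sqrt{\Gamma^{(0)}-a\Gamma^{(1)}+\epsilon\Gamma^{(2)}}+L\sqrt\Omega\ } \tag{14}$$

A negative radicand on the left is to be read as zero. Equation (14) has no unspecified higher-order term in the range or the strength of either force. The quantity $L$ bounds the contact operator that these forces generate, together with all its derivative corrections.

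The estimate (11) cannot be improved by much. Take $U=0$ and $\sigma_i\propto\delta(r-R)$. Then $\psi_i(q)=C_i\big[(q^2+\gamma_i^2)^{-1}-R^2/6+O(R^4)\big]$. As $R\to0$, the left side of Eq. (11) is at least $\cos^2\phi\,(R^2/6)\sqrt\Omega$, which is within a factor 1.5 of the right side.

## III. Results and Discussions

### A. Width of $T_{cc}^+$

All numbers below are direct evaluations of the formulas above, and no fit or simulation is involved. Intermediate values are given in Appendix C. With lengths in fm, $C_i^2$ in fm$^{-1}$ and widths in keV,

$$\begin{aligned}
\Gamma^{(0)}&=198.7\,C_1^2+28.19\,C_1C_2+7.47\,C_2^2,\\
\Gamma^{(1)}&=58.6\,C_1^2+14.0\,C_1C_2+4.39\,C_2^2,\\
\Gamma^{(2)}&=13.2\,C_1^2+3.08\,C_1C_2+1.15\,C_2^2,\\
\Omega&=1.147\,C_1^2+0.401\,C_1C_2+0.200\,C_2^2 .
\end{aligned} \tag{15}$$

We parametrize the normalization by $\rho$, defined through $\sum_iC_i^2(1/\gamma_i-\rho)=2$. In the isospin limit $\rho$ is the effective range at the pole [16]. For $C_1=C_2$,

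$$\Gamma^{(0)}=\frac{43.2\ \text{keV}}{1-\rho/(5.43\ \text{fm})},\qquad \frac{\Gamma^{(1)}}{\Gamma^{(0)}}=0.329\ \text{fm}^{-1}. \tag{16}$$

At $\rho=0$ the $\pi^+$ and $\pi^0$ modes contribute 29.3 and 13.9 keV. The numerical phase-space integrals of Ref. [6], with slightly different couplings and kinematics, give 29.9 and 14.1 keV.

For an application we identify $\rho$ with the lattice effective range of 1.12 fm [12]. The lattice $DD$ scattering length is $a=0.25\pm0.08\pm0.12$ fm in our sign convention [13]. Table II shows Eq. (14) for $R=1$ fm.

**Table II.** Allowed pionic width for $C_1=C_2$, $\rho=1.12$ fm and $R=1$ fm.

| $a$ [fm] | $L$ [fm$^2$] | $\epsilon$ [fm$^2$] | $\Gamma_\pi$ [keV] |
|---|---|---|---|
| 0 | 0.240 | 0 | 52.1–56.8 |
| 0.11 | 0.245 | 0.023 | 50.1–54.9 |
| 0.25 | 0.251 | 0.080 | 47.3–52.6 |
| 0.39 | 0.302 | 0.185 | 44.0–51.0 |

At the central values, all potentials in the class agree to about $\pm5\%$. Allowing for the lattice error on $a$ gives 44–55 keV, compared with 29–66 keV in Ref. [7]. Part of this gain comes from the lattice input. The new element is that the short-distance error is a proved bound.

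The radiative mode adds about 6 keV [6]. The errors on $B_1$ and on the $D^{*+}$ width add about 5% and 2%, and are not included in the table.

There is also a ceiling that needs neither $\rho$ nor $C_2/C_1$. Take $R=1$ fm and $a\le1/3$ fm. Then $L\le0.256$ fm$^2$ and $\epsilon\le(0.41\ \text{fm})\,a$, so Eq. (15) gives $\epsilon\Gamma^{(2)}\le a\Gamma^{(1)}$. Maximizing the quadratic forms on the ellipse (13) gives $\Gamma^{(0)}\le65.8$ keV and $\Omega\le0.43$ keV fm$^{-4}$. Therefore

$$\Gamma_\pi<69\ \text{keV} \tag{17}$$

for any isospin mixing and any admixture of other components.

### B. Implications for the meson-exchange model

Two consequences concern the pole extracted in Ref. [4].

- **The $DD$ force exceeds the quoted error.** The $\rho$ and $\omega$ exchanges of that model give a repulsive $DD$ potential, which is absent from its three-body propagator. These exchanges imply $a\ge0.28$ fm at any sharp cutoff (Appendix C). The term $-a\Gamma^{(1)}$ is then at least 9% of $\Gamma^{(0)}$. This is 4–5 keV, against a quoted error of about 0.5 keV. References [3,5] omit the same effect.

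- **The OPE enhancement is nearly universal.** For $C_1=C_2$, Eq. (5) gives 1.71 for the ratio of the pionic widths with and without the exchange term. At our order this is exact for a contact interaction with any sharp cutoff above $K_+$, because the on-shell wave function is then a pure pole. After subtracting about 6.5 keV of radiative width, Schemes III and II of Ref. [3] give a ratio of 1.68, while those of Ref. [4] give 1.38. This suggests that the exchange term is underestimated in Ref. [4], whose authors mention flaws in its numerical treatment.

The scope of Eq. (14) should be kept in mind. It is first order in the squared $D^*D\pi$ coupling, so it omits the distortion of $u_i$ by the long-range part of the OPE. Reference [7] finds that effect small, and the agreement with the non-perturbative ratio of Ref. [3] supports this, but we have not bounded it.

As in Refs. [3–5], pions are emitted only through $D^*\to D\pi$. We do not include $D\pi$ rescattering, independent two-body emission operators, or $DD$ interactions beyond the $S$ wave. An independent contact operator can be accommodated by adding its magnitude to $L$. Finally, $R\le1$ fm is an assumption, although Appendix C verifies it for the vector-exchange $DD$ potential.

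## IV. Summary

We have calculated the $DD\pi$ width of $T_{cc}^+$ with the $D^*$ self-energy, on-shell pion exchange and $S$-wave $DD$ rescattering to all orders. The long-distance part is given by Eqs. (4)–(7). For attractive $DD^*$ and repulsive $DD$ forces, the remainder obeys an explicit bound, nearly optimal at the level of the amplitude, that depends only on $a$ and an rms radius.

Within this class and at leading order in the pion coupling, the binding energy, the two residues and the $DD$ scattering length fix the pionic width to about 5% for $R=1$ fm. The $DD$ repulsion lowers it by about 8%. Pole extractions that aim at keV precision must therefore include this force.

## Appendix A: Evaluation of the long-distance part

### 1. The $S$-wave operator

On the first path the spectator momentum is $\mathbf q=\mathbf p-\mathbf k/2$, and the $D\pi$ relative momentum is $\mathbf k+\xi\mathbf q=K\sin2\phi\,\mathbf Y_+$. Hence the $DD$ pair is produced in the state

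$$e^{i\mathbf k\cdot\mathbf r/2}(\mathbf k-i\xi\nabla)\frac{u}{4\pi r}.$$

Its overlap with $y_p/r$ is

$$\mathbf k\int dr\,y_p\Big[j_0(\kappa r)\,u+\frac{\xi}{2\kappa}j_1(\kappa r)\Big(u'-\frac ur\Big)\Big].$$

Integrate by parts, using $j_1'(x)=j_0(x)-2j_1(x)/x$, and divide by $K\sin2\phi$. This gives Eqs. (2) and (3). The second path follows from $\mathbf r\to-\mathbf r$.

For $s=\gamma-ip$ we have $\Theta=\arctan(\kappa/s)$, and the Laplace transforms of $j_0(\kappa r)$, $j_1(\kappa r)$ and $j_1(\kappa r)/(\kappa r)$ are, respectively,

$$\frac{\Theta}{\kappa},\qquad \frac1\kappa\Big(1-\frac{s\Theta}{\kappa}\Big),\qquad \frac1{2\kappa}\Big[\Big(1+\frac{s^2}{\kappa^2}\Big)\Theta-\frac s\kappa\Big].$$

They give

$$\int_0^\infty e^{-\gamma r}\,Te^{ipr}\,dr=\frac\Theta\kappa\Big[1-\frac\xi4+\frac{\xi(\gamma^2+p^2)}{4\kappa^2}\Big]-\frac{\xi(\gamma+ip)}{4\kappa^2}=\frac{h(\eta,\theta)}{K\sin^2\theta}.$$

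Thus $S_i^{\rm as}+S_j^{\rm as}={\rm Im}(e^{i\delta}h_c)/(pK\sin^2\theta)$. The identity

$$[{\rm Im}(e^{i\delta}h)]^2-({\rm Im}\,h)^2=p\,{\rm Im}(fh^2)$$

now yields Eq. (4), where $\Gamma^{(0)}$ is the value at $\delta=0$.

### 2. A summation formula

Let the sequences $A,B,S$ satisfy $A_{n+2}+A_{n-2}=2x_AA_n$, and likewise for $B$ and $S$. Write $[A]_n=A_n/n+A_{n+2}/(n+2)$. Expanding the product and collecting terms gives, for sums over $n=\nu,\nu+2,\dots$,

$$\begin{aligned}\sum_n n(n+2)[A]_n[B]_n[S]_n={}&2(1+x_A+x_B+x_S)\sum_n\frac{A_nB_nS_n}{n}-\frac{\nu-2}{\nu^2}A_\nu B_\nu S_\nu\\&-\frac{A_{\nu-2}B_\nu S_\nu+A_\nu B_{\nu-2}S_\nu+A_\nu B_\nu S_{\nu-2}}{\nu}.\end{aligned}\tag{A1}$$

Indeed, the terms with three equal indices have weight $(n+2)/n^2+(n-2)/n^2=2/n$. Those with exactly two indices equal to $n$ have weight $1/n$. All sums used below converge absolutely.

Introduce the functions

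$$\chi_N(\theta)=\sin N\theta\cot\theta-N\cos N\theta=2\sin^2\theta\;C^{(2)}_{N-2}(\cos\theta),$$

where $C^{(2)}$ is a Gegenbauer polynomial and $\chi_1=0$. They obey

$$\int_0^\pi\chi_N\chi_{N'}\,d\theta=\frac\pi2(N^2-1)\delta_{NN'},\qquad 
\cos\theta\,\chi_N=\frac{(N-1)\chi_{N+1}+(N+1)\chi_{N-1}}{2N}. \tag{A2}$$

The factorization $\sinh\eta-i\cos x=\tfrac12e^\eta(1-ie^{-\eta+ix})(1-ie^{-\eta-ix})$, used at $x=\theta\pm\phi$, gives

$$\Theta=2\sum_{n\ge1}\frac{i^{n-1}}{n}e^{-n\eta}\sin n\theta\,\sin n\phi .$$

Apply Eq. (A1) with $A_n=e^{-n\eta}$, $B_n=i^{n-1}\sin n\theta$ and $S_n=\sin n\phi$, and add the cases $\nu=1$ and $\nu=2$. With $N=n+1$ we have $n(n+2)[B]_n=2i^{N-2}\sin\theta\,\chi_N$. The right side equals

$$2\Theta(\sinh^2\eta+\cos^2\phi+\sin^2\theta)-2\sin\theta\sin\phi\,(\sinh\eta+i\cos\theta\cos\phi).$$

Dividing by $4\sin\theta\sin\phi$, we find

$$h(\eta,\theta)=\sum_{N\ge2}i^{N-2}\,b_N(\eta)\,s_N(\phi)\,\chi_N(\theta). \tag{A3}$$

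It follows that $h_c=\sum i^{N-2}c_N\chi_N$, that $\cos\theta\,h_c=\sum i^{N-3}d_N\chi_N$, and that $h_c(\pi-\theta)=h_c(\theta)^*$. Equation (A2) then gives

$$\int_0^{\pi/2}\!\cos\theta\,{\rm Im}\,h_c^2\,d\theta=\frac\pi4\sum_N(-1)^N(N-1)(N+2)c_Nc_{N+1},\qquad 
\int_0^{\pi/2}\!\cos^2\theta\,|h_c|^2d\theta=\frac\pi4\sum_N(N^2-1)d_N^2 . \tag{A4}$$

### 3. Self-energy and exchange terms

For odd $N\ge3$, the functions $\mathbf Z_N=\mathbf Y\chi_N/(\sin^2\theta\cos\theta)$ are the hyperspherical harmonics of degree $N-2$ with $\ell_X=0$ and $\ell_Y=1$. Their norm is $\langle|\mathbf Z_N|^2\rangle=4(N^2-1)$. The imaginary part of Eq. (A3) at $\phi\to0$ gives

$$\frac{\mathbf Y}{\sinh^2\eta+\mathbf X^2}=\sum_{N\ \rm odd}i^{N-3}\,b_N(\eta)\,\mathbf Z_N .$$

The two paths in Eq. (1) differ by a rotation through $2\phi$ that mixes $\mathbf X$ and $\mathbf Y$. Such a rotation preserves the degree of a harmonic [17]. The average of the rotated $\mathbf Z_N$ over the direction of $\mathbf X$ is therefore a multiple of $\mathbf Z_N$. Evaluating both at $\mathbf X=0$ shows that the multiple is $s_N(2\phi)/\cos^22\phi$.

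The interference of the two pole terms is thus $4C_iC_jG_{ij}/K^4$, with

$$G_{ij}=\frac1{\cos^22\phi}\sum_{N\ \rm odd}(N^2-1)\,b_N(\eta_i)\,b_N(\eta_j)\,s_N(2\phi).$$

Apply Eq. (A1) with $\nu=2$, $A_n=e^{-n\eta_i}$, $B_n=e^{-n\eta_j}$ and $S_n=\sin2n\phi$. The remaining sum is

$$\sum_{n\ \rm even}\frac{A_nB_nS_n}{n}=\frac12\arctan\frac{\sin4\phi}{e^{2\eta_i+2\eta_j}-\cos4\phi},$$

which gives Eq. (6). The squared terms are the limit $\phi\to0$ at $\eta_i=\eta_j$, namely $e^{-3\eta}/\sinh\eta$. This proves Eq. (5).

## Appendix B: Proof of the bounds

We use the following facts. The function $j_0$ takes values in $I=[-0.22,1]$, and this interval is closed under products and averages. Also $1-j_0(x)\le x^2/6$ and $|j_1(x)/x|\le1/3$. For numbers in $[-1,1]$ one has $1-\prod x_l\le\sum(1-x_l)$. Put $Z=\bar R^2/6=\max(R^2/6,\,aR/2)$.

### 1. The bound state

Solve $(\gamma^2-\partial_r^2)u=\sigma$ with the Green function $\sinh(\gamma r_<)e^{-\gamma r_>}/\gamma$. The result is

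$$u=C\,(e^{-\gamma r}-w),\qquad w(r)=\Big\langle\frac{\sinh\gamma(s-r)_+}{\sinh\gamma s}\Big\rangle,$$

where $s$ has the distribution of assumption 1. Convexity of $\sinh$ gives $0\le w\le\langle(1-r/s)_+\rangle$, and hence

$$\int_0^\infty rw\,dr\le R^2/6\le Z. \tag{B1}$$

Let $t=(1-r/R)_+$. Since $w^2\ge2wt-t^2$ and $1-t\le r/R$,

$$\frac1{2\gamma}-\frac1{C^2}\int u^2dr\le\int(2w-w^2)\,dr\le\frac2R\int rw\,dr+\frac R3\le\frac{2R}3 .$$

Summing over the two channels proves Eq. (13).

### 2. The scattering state

Let $v_p$ be the regular solution with $v_p'(0)=y_0'(0)$. It satisfies

$$v_p(r)=y_0'(0)\frac{\sin pr}{p}+\int_0^r\frac{\sin p(r-s)}{p}\,U(s)v_p(s)\,ds .$$

Iterate this equation. Each integrand is its non-negative value at $p=0$ times a product $\prod_lj_0(p\Delta_l)$, where $\Delta_l\ge0$ and $\sum_l\Delta_l=r$. Therefore

$$v_p=t_p\,y_0,\qquad t_p(r)\in I,\qquad 1-t_p(r)\le p^2r^2/6 .$$

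In $v_p'$ the last factor $j_0$ is replaced by a cosine, so $|v_p'|\le y_0'$. Since $y_0$ is convex with asymptotic slope one, $y_0'\le1$ and $y_0\le r$.

The asymptotic form of $v_p$ shows that $y_p=v_p/|F|$, where

$$F=y_0'(0)+\int_0^\infty e^{ips}Uv_p\,ds=|F|e^{-i\delta}\equiv F_1+ipF_2 .$$

At $p=0$ we have $F_1=1$ and $F_2=a$. Assumption 2 gives $\int s^2Uy_0\,ds\le aR$ and $\int s^3Uy_0\,ds\le aR^2$. It follows that

$$1-\tfrac23p^2aR\le F_1\le1,\qquad a\big(1-\tfrac13p^2R^2\big)\le F_2\le a,\qquad |F_2|\le a .$$

In particular $1/|F|\le\zeta$ throughout phase space. Since $f=-F_2/F$,

$$|f+a|=\frac{|aF_1-F_2+ipaF_2|}{|F|}\le\zeta\sqrt{(ap^2\bar R^2/3)^2+p^2a^4}\le\epsilon\,p .$$

Inserting this in Eq. (4) and using Eq. (A4) proves Eq. (12).

The deviation of $y_p$ from its asymptotic form is

$$\omega(r)=y_p-y_p^{\rm as}=\frac1{|F|}\int_r^\infty(s-r)\,j_0\big(p(s-r)\big)\,t_p(s)\,U(s)y_0(s)\,ds . \tag{B2}$$

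Hence both $\int|\omega|\,dr$ and $\int r|\omega'|\,dr$ are at most $\zeta aR/2\le\zeta Z$.

### 3. The amplitude

For each path,

$$\frac{S^{\rm as}-S}{C}=\int w\,Ty_p\,dr-\int e^{-\gamma r}\,T\omega\,dr .$$

Consider either integral. By Eqs. (B1) and (B2), the first term of $T$ gives the integral of a function with values in $I$ against a positive measure of mass at most $\zeta Z\cos^2\phi$. The second term of $T$ contributes at most $\tfrac23\zeta Z\sin^2\phi$ in modulus.

As $\sin^2\phi<0.04$, each integral lies in $[-\zeta Z/4,\ \zeta Z]$. Their difference therefore obeys

$$|S-S^{\rm as}|\le\tfrac54\,\zeta ZC . \tag{B3}$$

In the higher $DD$ partial waves, the error of one path is the corresponding projection of $-C\,\mathbf Y_\pm\hat w$. Here $\hat w=\int rj_0(qr)w\,dr$ lies in $[-Z/4,Z]$. Write $\hat w$ as $3Z/8$ plus a function of modulus at most $5Z/8$. The non-$S$-wave part of $\mathbf Y_\pm$ is $\pm\mathbf X\sin\phi$, and $\mathbf X$, $\mathbf Y$ and $\mathbf Y_\pm$ all have rms value $1/\sqrt2$. The rms error in these waves is thus at most

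$$\frac{CZ}{\sqrt2}\Big(\frac58+\frac38\sin\phi\Big)\le\frac{0.7\,CZ}{\sqrt2}. \tag{B4}$$

The two errors are orthogonal, and $\sqrt{(5/4)^2+0.7^2}<1.44$. Each path therefore has rms error at most $LC/(\sqrt2\cos\phi)$. Adding the two paths and summing over $c$ with the weights of Eq. (1) proves Eq. (11).

## Appendix C: Numerical constants and the vector-exchange potential

The binding momenta are $\gamma_1=0.1337$ fm$^{-1}$ and $\gamma_2=0.2965$ fm$^{-1}$. The remaining inputs to Eq. (15) are as follows.

| quantity | $c=+$ | $c=0$ |
|---|---|---|
| $e^{-2\eta_i},\ e^{-2\eta_j}$ | 0.60248, 0.60248 | 0.59605, 0.33176 |
| $e^{-3\eta}/\sinh\eta$ | 1.8262, 1.8262 | 1.7590, 0.3294 |
| $G_{ij}$ | 1.4019 | 0.6215 |
| sum over $N$ in Eq. (8) | $3.545\,C_1^2$ | $0.872\,C_1^2+1.146\,C_1C_2+0.359\,C_2^2$ |
| sum over $N$ in Eq. (9) | $1.56\,C_1^2$ | $0.385\,C_1^2+0.501\,C_1C_2+0.187\,C_2^2$ |

Fifteen terms of each series suffice for these digits.

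In Ref. [4], $\rho$ and $\omega$ exchange with a common mass $m_V=0.78$ GeV gives

$$U=\lambda\frac{e^{-m_Vr}}{r},\qquad \lambda=\frac{Mg_V^2\beta^2}{8\pi}=2.02\ \text{GeV},$$

for $g_V=5.8$ and $\beta=0.9$. Write $a=\langle v,(1+\mathcal K)^{-1}v\rangle$. Here $v=r\sqrt U$, and $\mathcal K\ge0$ has kernel $\sqrt{U(r)}\min(r,s)\sqrt{U(s)}$. One finds $\langle v,v\rangle=\lambda/m_V^2$ and $\langle v,\mathcal Kv\rangle=\lambda^2/(2m_V^3)$.

The Cauchy–Schwarz inequality, which here is Schwinger's variational bound, gives

$$a\ge\frac{\lambda/m_V^2}{1+\lambda/(2m_V)}>0.28\ \text{fm}.$$

A sharp momentum cutoff only decreases $\mathcal K$, so the bound holds at every cutoff. Without a cutoff, $y_0\le r$ gives $\langle r^2\rangle\le6\lambda/(m_V^4a)<(0.95\ \text{fm})^2$. This potential therefore satisfies assumption 2 with $R=1$ fm.
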